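# A short proof of the resonant ellipse theorem for the heat–wave system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muha, Schwarzacher and Webster proved that the heat–wave system on an ellipse resonates under time-smooth periodic forcing, for a dense $G_\delta$ set of periods. We give a short elementary proof of their theorem in its general form. The quasimodes come from the difference of two one-dimensional Dirichlet ground states, and their exponential accuracy follows from one differential inequality. Resonance then follows from Duhamel's formula and uniform boundedness, without any information on the spectrum of the generator. The same argument shows that, for a generic smooth forcing, the solutions are not $O(t^\theta)$ for any $\theta<1$.

## 1. Introduction

### Setting

We use the setting of [MSW]. A bounded Lipschitz domain in $\mathbb R^2$ is divided into two connected Lipschitz domains $\Omega_W,\Omega_H$ by a $C^1$ interface $\Gamma=\overline{\Omega_W}\cap\overline{\Omega_H}$. Put $\Gamma_W=\partial\Omega_W\setminus\Gamma$, which is assumed to have positive length, and $\Gamma_H=\partial\Omega_H\setminus\Gamma$. The unforced heat–wave system is

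$$
\begin{gathered}
w_{tt}=\Delta w\ \text{ in }\Omega_W,\qquad u_t=\Delta u\ \text{ in }\Omega_H,\\
w_t=u,\quad \partial_{\mathbf n}w=\partial_{\mathbf n}u\ \text{ on }\Gamma,\qquad w=0\ \text{ on }\Gamma_W,\qquad u=0\ \text{ on }\Gamma_H .
\end{gathered}
$$

The state $U=(w,w_t,u)$ lies in the complex Hilbert space

$$
\mathcal H=H^1_{\Gamma_W}(\Omega_W)\times L^2(\Omega_W)\times L^2(\Omega_H),\qquad
\|(w,z,u)\|^2=\|\nabla w\|_{L^2}^2+\|z\|_{L^2}^2+\|u\|_{L^2}^2 .
$$

The system defines a $C_0$-semigroup of contractions $S(t)$ on $\mathcal H$ [ZZ]. About its generator $A$ we need only the following fact, which holds because both interface conditions read $0=0$.

> **(A)** If $w\in H^2(\Omega_W)\cap H^1_0(\Omega_W)$ and $z\in H^1_0(\Omega_W)$ vanish near $\Gamma$, then $(w,z,0)\in D(A)$ and $A(w,z,0)=(z,\Delta w,0)$.

The mild solutions of the forced system $U'=AU+f$ are

$$
U(t)=S(t)U(0)+L_tf,\qquad L_tf:=\int_0^tS(t-s)f(s)\,ds. \tag{1}
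$$

For $T>0$ put $\Lambda_T=\frac{2\pi}{T}\mathbb Z$, and write $\langle\omega\rangle=2+|\omega|$. For a $T$-periodic $\mathcal H$-valued function $f$ and an integer $p\ge0$, let

$$
\hat f(\omega)=\frac1T\int_0^Te^{-i\omega t}f(t)\,dt,\qquad
\|f\|_{p,T}^2=T\sum_{\omega\in\Lambda_T}\langle\omega\rangle^{2p}\|\hat f(\omega)\|^2 .
$$

Thus $\|\cdot\|_{0,T}$ is the norm of $L^2(0,T;\mathcal H)$. The norm $\|\cdot\|_{p,T}$ is equivalent to the usual norm of the periodic Sobolev space $H^p_\#(0,T;\mathcal H)$, with constants depending only on $p$. These norms make $C^\infty_\#(0,T;\mathcal H)$ a Fréchet space.

Call $(f,U)$ a *$T$-pair* if $f\in L^2_\#(0,T;\mathcal H)$ and $U$ is a $T$-periodic mild solution with forcing $f$. Consider the estimate

$$
\|U\|_{0,T}\le C\|f\|_{p,T}\qquad\text{for all $T$-pairs with } f\in H^p_\#(0,T;\mathcal H). \tag{2}
$$

Following [MSW], the system has *infinite derivative loss* at $T$ if (2) fails for all $p$ and $C$. The set of such periods is denoted $\mathcal R_\infty$. The system has a *high-frequency catastrophe* at $T_*$ if there are no $p$ and $C$ for which (2) holds for all $T$ in a neighbourhood of $T_*$.

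### The theorem

Let $E=\{x^2/a^2+y^2/b^2<1\}$, where $a>b>0$.

**Theorem.** *Suppose that for some $\varepsilon>0$,*

$$
\Omega_W\cap\{|x|<\varepsilon\}=E\cap\{|x|<\varepsilon\},\qquad \Gamma\cap\{|x|\le\varepsilon\}=\emptyset. \tag{3}
$$

**(i)** *The system has a high-frequency catastrophe at every $T_*>0$. More precisely, there are $T_j\to T_*$ and $T_j$-pairs $(f_j,U_j)$ with*

$$
\|U_j\|_{0,T_j}\ge\sqrt{T_*},\qquad \|f_j\|_{p,T_j}\to0\quad\text{for every }p .
$$

*Both $f_j$ and $U_j$ are smooth in time with values in $D(A)$, have zero heat component, and are supported at positive distance from $\Gamma$.*

**(ii)** *The set $\mathcal R_\infty$ is a dense $G_\delta$ subset of $(0,\infty)$. For every $T\in\mathcal R_\infty$ there is $f\in C^\infty_\#(0,T;\mathcal H)$, of minimal period $T$, for which no mild solution is $T$-periodic and every mild solution is unbounded.*

**(iii)** *For every $T\in\mathcal R_\infty$ and all $f$ in a residual subset of $C^\infty_\#(0,T;\mathcal H)$, every mild solution satisfies*

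$$
\limsup_{t\to\infty}t^{-\theta}\|U(t)\|=\infty\qquad\text{for every }\theta<1 .
$$

Parts (i) and (ii) are the main theorem of [MSW]. Their Theorem 2.5 is the case $\Omega_W=E$, $\Gamma\subset\{x>0\}$, and their Theorem 5.2 is the general case (3). Part (iii) is new: no growth rate is identified in [MSW] (see Section 6 there). It fails for $\theta=1$, because (1) gives $\|U(t)\|=O(t)$.

### Previous work

The only earlier proof I know is that of [MSW]. It has three parts.

1. It constructs Dirichlet eigenfunctions of the whole ellipse that concentrate on the minor axis, and cuts them off. This uses a Gaussian trial function, an Agmon estimate, a Prüfer transformation and two-sided bounds for the radial factor. It also needs a capacity and regularity argument at the foci.
2. It uses the inclusion $i\mathbb R\subset\rho(A)$. This is their Lemma 4.2, which rests on unique continuation and compactness and is stated without proof.
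3. It selects the periods by Baire's theorem and builds a Fourier series that has no periodic response. Unboundedness is then deduced from Massera's principle, through Browder's ergodic lemma.

The concentrating eigenfunctions go back to Keller and Rubinow [KR]. Their exponential localization was proved through Mathieu functions by Betcke, Chandler-Wilde, Graham, Langdon and Lindner [BCGLL], who also cut them off to obtain quasimodes, and by Nguyen and Grebenkov [NG]. Laurent and Rivas [LR] obtained a dense $G_\delta$ set of resonant forcings for a damped Schrödinger equation on the sphere, at the period $2\pi$. None of these results is used below.

### What is new

*The quasimodes are built without eigenfunctions of the ellipse.* We work between two branches of a confocal hyperbola, away from the foci. Across this region we take the difference $G-G_0$ of the Dirichlet ground states with and without a potential, normalized to have the same slopes at the endpoints. This difference extends by zero to a $C^2$ function, so no cutoff is needed. At frequency $k$ the error is an explicit function of size $O(k^2)$, while $G$ is exponentially large. Of the factor in the other variable we use only its existence. This replaces all of part 1.

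*Resonance is proved directly in time.* Forcing a quasimode at its own frequency produces linear growth for a long time, and uniform boundedness does the rest. No resolvent appears. This removes part 2, the Fourier series construction, Massera's principle and the ergodic lemma, and it gives (iii).

Several ideas are borrowed. The rounding of periods and the Baire argument for periods follow [MSW]. Intersecting two eigenvalue curves is the classical idea behind Klein's oscillation theorem; see [N] for the ellipse. Placing Dirichlet walls around a potential well is standard in semiclassical analysis [HS]. The Fourier description of periodic solutions is as in [P], and resonant forcings were found by a category argument in [LR].

Besides Baire's theorem and basic semigroup calculus, the proof uses two textbook facts.

* **Sturm–Liouville theory.** The Dirichlet eigenvalues of $-d^2/ds^2+q$ on a bounded interval obey the min–max principle. Hence they are monotone in $q$, and continuous in $q$ for the supremum norm. The lowest one is simple and has a positive eigenfunction.
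* **Banach–Steinhaus** [R, Theorem 2.5]. A family of continuous linear maps from a Fréchet space to a normed space is equicontinuous if it is pointwise bounded on a non-meagre set.

## 2. Quasimodes

**Lemma.** *Let $\varepsilon>0$. There are $\varepsilon'\in(0,\varepsilon)$, constants $C,\beta>0$, positive numbers $k_j\to\infty$ and nonzero functions $\varphi_j\in C^2(\overline E)$ with the following properties. Both $\varphi_j$ and $r_j:=(\Delta+k_j^2)\varphi_j$ are Lipschitz, both vanish on $\partial E$ and for $|x|\ge\varepsilon'$, and*

$$
\|r_j\|_{L^2(E)}\le Ce^{-\beta k_j}\|\nabla\varphi_j\|_{L^2(E)} .
$$

**Proof.** *Step 1: coordinates.* The statement is invariant under dilations, so we may assume that $a=\cosh h$ and $b=\sinh h$ for some $h>0$. Put

$$
x+iy=\sin(\xi+i\eta),\qquad\text{that is,}\qquad x=\sin\xi\cosh\eta,\quad y=\cos\xi\sinh\eta .
$$

This map is injective and conformal on the strip $|\xi|<\pi/2$. In that strip, $E$ corresponds to $|\eta|<h$ and $\partial E$ to $|\eta|=h$. With

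$$
J=|\cos(\xi+i\eta)|^2=\cosh^2\eta-\sin^2\xi ,
$$

we have $dx\,dy=J\,d\xi\,d\eta$ and

$$
J(\Delta+k^2)=(\partial_\xi^2-k^2\sin^2\xi)+(\partial_\eta^2+k^2\cosh^2\eta). \tag{4}
$$

Fix $\delta\in(0,\pi/2)$ with $\varepsilon':=a\sin\delta<\varepsilon$, and let $Q=(-\delta,\delta)\times(-h,h)$. On $Q$ we have $|x|<\varepsilon'$ and $J\ge\cos^2\delta$.

*Step 2: the frequencies.* For $k\ge0$, let

* $\lambda(k)$ be the lowest Dirichlet eigenvalue of $-\partial_\xi^2+k^2\sin^2\xi$ on $(-\delta,\delta)$;
* $\mu_j(k)$ be the $j$-th Dirichlet eigenvalue of $-\partial_\eta^2-k^2\cosh^2\eta$ on $(-h,h)$.

These are continuous in $k$, and $\mu_j(0)=(j\pi/2h)^2$. Since $0\le\sin^2\xi\le\sin^2\delta$ and $1\le\cosh^2\eta\le a^2$,

$$
\mu_j(0)-a^2k^2\ \le\ \lambda(k)+\mu_j(k)\ \le\ \lambda(0)+\mu_j(0)-k^2\cos^2\delta .
$$

By the intermediate value theorem, $\lambda+\mu_j$ has a zero $k_j$. The left inequality gives $k_j\ge j\pi/(2ah)$, so $k_j\to\infty$.

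Write $k=k_j$. The corresponding real Dirichlet eigenfunctions $G(\xi)$ and $F(\eta)$ satisfy

$$
G''=\bigl(k^2\sin^2\xi-\lambda(k)\bigr)G,\qquad F''=\bigl(\lambda(k)-k^2\cosh^2\eta\bigr)F. \tag{5}
$$

Normalize them by $G'(-\delta)=1$ and $\|F\|_{L^2(-h,h)}=1$. Then $G>0$ on $(-\delta,\delta)$. Also $G$ is even, because the potential is even and $\lambda(k)$ is simple.

*Step 3: $G$ is exponentially large.* Using test functions supported in $[-\delta/4,\delta/4]$ in the Rayleigh quotient, we get

$$
\lambda(k)\le(2\pi/\delta)^2+k^2\sin^2(\delta/4).
$$

Fix $\gamma>0$ with $\gamma^2<\sin^2(\delta/2)-\sin^2(\delta/4)$. After discarding finitely many $j$, (5) gives $G''\ge\gamma^2k^2G$ on $[-\delta,-\delta/2]$. On that interval, for both choices of sign,

$$
\Bigl(e^{\mp\gamma k(\xi+\delta)}(G'\pm\gamma kG)\Bigr)'=e^{\mp\gamma k(\xi+\delta)}\bigl(G''-\gamma^2k^2G\bigr)\ge0 .
$$

Since $G(-\delta)=0$ and $G'(-\delta)=1$, it follows that $G'\pm\gamma kG\ge e^{\pm\gamma k(\xi+\delta)}$. Adding the two inequalities gives

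$$
G'(\xi)\ge\cosh\bigl(\gamma k(\xi+\delta)\bigr),\qquad -\delta\le\xi\le-\delta/2. \tag{6}
$$

*Step 4: subtract the free ground state.* The ground state for $k=0$, with the same normalization, is

$$
G_0(\xi)=\frac{2\delta}{\pi}\cos\frac{\pi\xi}{2\delta},\qquad G_0''=-\lambda(0)G_0 .
$$

Define

$$
\varphi_j=\bigl(G(\xi)-G_0(\xi)\bigr)F(\eta)\ \text{ on the image of }Q,\qquad \varphi_j=0\ \text{ on the rest of }\overline E .
$$

At $\xi=\pm\delta$, both $G$ and $G_0$ have value $0$, first derivative $\mp1$ and second derivative $0$. Therefore $\varphi_j\in C^2(\overline E)$. It vanishes on $\partial E$ and for $|x|\ge\varepsilon'$.

By (5), the operator (4) annihilates $GF$. Applying it to $-G_0F$, we find that on $Q$,

$$
J\,r_j=\bigl(k^2\sin^2\xi+\lambda(0)-\lambda(k)\bigr)\,G_0(\xi)F(\eta). \tag{7}
$$

The right side is smooth on $\overline Q$ and vanishes on $\partial Q$. So $r_j$ is Lipschitz, and it too vanishes on $\partial E$ and for $|x|\ge\varepsilon'$.

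Since $0\le\lambda(k)-\lambda(0)\le k^2$, the bracket in (7) has modulus at most $k^2$. Hence

$$
\|r_j\|_{L^2(E)}\le\frac{\|G_0\|_{L^2(-\delta,\delta)}}{\cos\delta}\,k^2 .
$$

On the other hand, the Dirichlet integral is conformally invariant and $|G_0'|\le1$. So (6) gives

$$
\|\nabla\varphi_j\|_{L^2(E)}^2\ \ge\ \int_{-3\delta/4}^{-\delta/2}(G'-G_0')^2\,d\xi\ \ge\ \frac\delta4\Bigl(\cosh\frac{\gamma\delta k}{4}-1\Bigr)^2 .
$$

The lemma follows, with any $\beta\in(0,\gamma\delta/4)$. ∎

## 3. Proof of the theorem

By (3), we may restrict $\varphi_j$ and $r_j$ to $\{|x|<\varepsilon\}$ and extend them by zero to $\Omega_W$. Then $\varphi_j\in H^2(\Omega_W)\cap H^1_0(\Omega_W)$ and $r_j\in H^1_0(\Omega_W)$, and both vanish near $\Gamma$. By (A),

$$
(ik_j-A)(\varphi_j,\ ik_j\varphi_j,\ 0)=(0,\,-r_j,\,0),
$$

and both of these triples belong to $D(A)$. Let $V_j$ be $(\varphi_j,ik_j\varphi_j,0)$ divided by its norm, which is at least $\|\nabla\varphi_j\|_{L^2}$. The lemma gives

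$$
\|V_j\|=1,\qquad \|(ik_j-A)V_j\|\le Ce^{-\beta k_j}. \tag{8}
$$

For any unit vector $V\in D(A)$ and any $\omega\in\Lambda_T$, the functions $f=e^{i\omega t}(i\omega-A)V$ and $U=e^{i\omega t}V$ form a $T$-pair, with

$$
\|U\|_{0,T}=\sqrt T,\qquad \|f\|_{p,T}=\sqrt T\,\langle\omega\rangle^p\,\|(i\omega-A)V\|. \tag{9}
$$

### Part (i)

Given $T_*>0$, put

$$
T_j=\frac{2\pi}{k_j}\Bigl\lceil\frac{k_jT_*}{2\pi}\Bigr\rceil . \tag{10}
$$

Then $T_j\ge T_*$, $T_j\to T_*$ and $k_j\in\Lambda_{T_j}$. Take the pairs in (9) with $T=T_j$, $\omega=k_j$ and $V=V_j$. By (8) and the form of the two triples above, they have all the properties stated in (i).

### The set $\mathcal R_\infty$

For each integer $m\ge1$, let

$$
O_m=\bigl\{T>0:\ \|(i\omega-A)V\|<\langle\omega\rangle^{-m}\text{ for some }\omega\in\Lambda_T\text{ and some unit }V\in D(A)\bigr\}.
$$

This set is open: for fixed $V$ and $n\in\mathbb Z$, both sides of the inequality with $\omega=2\pi n/T$ are continuous in $T$. It is dense: for any $T_*$, the periods (10) lie in $O_m$ for large $j$, by (8). By Baire's theorem, $\bigcap_mO_m$ is a dense $G_\delta$ set. We claim that

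$$
\mathcal R_\infty=\bigcap_{m\ge1}O_m. \tag{11}
$$

If $T\in O_m$ and $m\ge p$, then (9) gives a $T$-pair with $U\neq0$ and $\|f\|_{p,T}\le2^{p-m}\|U\|_{0,T}$. So if $T$ lies in every $O_m$, then (2) fails for all $p$ and $C$.

Conversely, suppose that $T\notin O_m$ for some $m$. Recall that $A\int_0^tS(s)Y\,ds=S(t)Y-Y$ for all $Y\in\mathcal H$. Integrating (1), and using Fubini's theorem and the closedness of $A$, we get the usual integrated form of the equation for any mild solution:

$$
\int_0^TU\,dt\in D(A),\qquad A\int_0^TU\,dt=U(T)-U(0)-\int_0^Tf\,dt .
$$

Let $(f,U)$ be a $T$-pair and let $\omega\in\Lambda_T$. The function $e^{-i\omega t}U$ is a $T$-periodic mild solution for the generator $A-i\omega$ and the forcing $e^{-i\omega t}f$. The integrated form, applied to it, gives

$$
\hat U(\omega)\in D(A),\qquad (i\omega-A)\hat U(\omega)=\hat f(\omega).
$$

Since $T\notin O_m$, this implies $\|\hat U(\omega)\|\le\langle\omega\rangle^m\|\hat f(\omega)\|$. Squaring and summing over $\omega$ gives (2) with $p=m$ and $C=1$. Hence $T\notin\mathcal R_\infty$, and (11) is proved.

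### Resonant forcings

Let $T\in\mathcal R_\infty$. By (11), for each $m$ there are $\omega_m\in\Lambda_T$ and a unit vector $Y_m\in D(A)$ such that

$$
\|(i\omega_m-A)Y_m\|<1/t_m,\qquad\text{where } t_m:=\langle\omega_m\rangle^m\ge2^m .
$$

Consider the $T$-periodic forcing $g_m(t)=e^{i\omega_mt}Y_m$. The function $W(t)=t\,g_m(t)$ satisfies $W(0)=0$ and

$$
W'-AW=g_m+t\,e^{i\omega_mt}(i\omega_m-A)Y_m .
$$

Since $S$ is contractive, (1) gives $\|W(t)-L_tg_m\|\le t^2/(2t_m)$. As $\|W(t)\|=t$, we obtain

$$
\|L_{t_m}g_m\|\ge\frac{t_m}{2},\qquad\text{while}\qquad \|g_m\|_{p,T}=\sqrt T\,t_m^{p/m}. \tag{12}
$$

Fix $\theta\in(0,1)$, and consider the continuous linear maps

$$
t^{-\theta}L_t:\ C^\infty_\#(0,T;\mathcal H)\to\mathcal H,\qquad t\ge1 .
$$

If they were equicontinuous, there would be $p$ and $C$ with $\|L_tf\|\le Ct^\theta\|f\|_{p,T}$ for all $f$ and all $t\ge1$. By (12), this would give

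$$
t_m^{\,1-\theta-p/m}\le2C\sqrt T\qquad\text{for all }m,
$$

which is false as $m\to\infty$. By the Banach–Steinhaus theorem, therefore,

$$
\sup_{t\ge1}t^{-\theta}\|L_tf\|=\infty
$$

for all $f$ in a residual set. Intersecting these sets along a sequence $\theta\uparrow1$ gives one residual set that works for every $\theta<1$.

The function $t\mapsto L_tf$ is locally bounded. By (1), every mild solution differs from it by a bounded function. This proves (iii).

Finally, the condition $\hat f(2\pi/T)\ne0$ defines an open dense subset of $C^\infty_\#(0,T;\mathcal H)$, and it forces $f$ to have minimal period $T$. By Baire's theorem, some $f$ in our residual set satisfies it. For this $f$ every mild solution is unbounded, so none is periodic. This completes the proof of (ii). ∎
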